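# Laporta's sunrise formula at six loops, and a two-parameter identity containing the four-loop case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved Laporta's conjecture that the four-loop sunrise integral equals a multiple of the four-dimensional Watson integral and a combination of two ${}_4F_3(1)$ series. We prove a two-parameter identity for integrals of products of four Gauss hypergeometric functions. A confluent limit of it gives Laporta's evaluation of the Watson integral. A finite specialization evaluates the six-loop sunrise integral by three ${}_6F_5(1)$ series. The same series give every critical $L$-value of the newform of weight 6 and level 6.

## 1. Introduction

Write
$$M(a,b)=\int_0^\infty I_0(t)^aK_0(t)^b\,t\,dt,\qquad S_L=2^LM(1,L+1),\qquad \varpi=\frac{\Gamma(1/3)}{\sqrt\pi}.$$
Thus $S_L$ is the on-shell, equal-mass, $L$-loop sunrise integral in two dimensions. Hypergeometric series written without an argument are evaluated at $1$.

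### Known results

Let
$$W=\frac1{\pi^4}\int_{[0,\pi]^4}\frac{d^4\phi}{4-\sum_k\cos\phi_k}=\int_0^\infty e^{-4t}I_0(t)^4\,dt .$$
Laporta [La] conjectured, and Zhou [Z1] proved, that
$$S_4=\frac{4\pi^4}{3}W=\frac{4\pi^{5/2}}{\sqrt3}\left\{\frac{\sqrt3\,\varpi^9}{64}\,{}_4F_3\!\left({\frac16,\frac13,\frac13,\frac12\atop\frac23,\frac56,\frac56}\right)-\frac{16}{3\varpi^9}\,{}_4F_3\!\left({\frac12,\frac23,\frac23,\frac56\atop\frac76,\frac76,\frac43}\right)\right\}.\tag{1}$$

To my knowledge, four is the highest loop order at which $S_L$ has been expressed by one-fold hypergeometric series. Sunrise integrals with general masses have expansions in multiple Lauricella series [BBBS].

At six loops the known evaluation is modular. Let
$$f=\frac{[\eta(2z)\eta(3z)]^9}{[\eta(z)\eta(6z)]^3}+\frac{[\eta(z)\eta(6z)]^9}{[\eta(2z)\eta(3z)]^3}$$
be the newform of weight 6 and level 6. Confirming conjectures of Broadhurst [Br], Zhou proved ([Z2, §5], [Z3, Theorem 3.3]) that
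$$\frac{M(1,7)}{\pi^2}=M(3,5)=\frac{\pi^2}{4}L(f,2)=\frac94L(f,4),\qquad M(4,4)=L(f,3),\tag{2}$$
$$M(2,6)=\frac{9\pi^2}{14}M(4,4)=\frac{\pi^4}{8}L(f,1)=\frac{27}{4}L(f,5).\tag{3}$$

Li, Long and Tu [LLT] showed that $f$ occurs in the Galois representation attached to the series $F_0$ defined below. They asked whether such series are related to periods of the corresponding modular forms. They answered this for their other two forms of weight 6, of levels 4 and 8, but not for $f$. Their result suggested the series used here.

### New results

Put $\Gamma(a\pm s)=\Gamma(a+s)\Gamma(a-s)$ and
$$P(s)=\Gamma(\tfrac1{12}\pm s)\,\Gamma(\tfrac14\pm s)\,\Gamma(\tfrac5{12}\pm s).$$
For $0<x<1$ define
$$A(x)=\int_0^x\frac{t^{\alpha-1/2}(1-t)^{\beta-1/2}}{\sqrt{x-t}}\,dt,\qquad B(x)=\int_x^1\frac{t^{\alpha-1/2}(1-t)^{\beta-1/2}}{\sqrt{t-x}}\,dt .$$
By Euler's integral,
$$A_{\alpha,\beta}(x)=\operatorname{Beta}(\alpha+\tfrac12,\tfrac12)\,x^\alpha\,{}_2F_1(\alpha+\tfrac12,\tfrac12-\beta;\alpha+1;x),\qquad B_{\alpha,\beta}(x)=A_{\beta,\alpha}(1-x).\tag{4}$$
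Finally, set
$$Q_j(\alpha,\beta)=\int_0^1A^{2+j}B^{2-j}\,dx,$$
$$C=\frac{\Gamma(\alpha+\frac12)\Gamma(\beta+\frac12)}{\Gamma(\alpha+\beta+\frac12)},\qquad k(s)=\frac{\Gamma(\frac14+\alpha\pm s)\,\Gamma(\frac14+\beta\pm s)}{\Gamma(\frac34+\alpha+\beta\pm s)}.$$

**Theorem 1.** For $\operatorname{Re}\alpha,\operatorname{Re}\beta>-\frac14$ and $j\in\{0,1\}$,
$$Q_j(\alpha,\beta)=\frac{C^2}{32\sqrt3\,\pi^3}\int_{-\infty}^\infty k(iy)\,P(iy)\cosh^j(2\pi y)\,dy.\tag{5}$$

The right side is symmetric in $\alpha,\beta$. By (4), it follows that also $\int_0^1AB^3dx=Q_1$.

The case $(\alpha,\beta)=(0,\frac16)$ gives the six-loop formula. Let $\rho=3\varpi^{12}/2^{19/3}$ and
$$F_-={}_6F_5\!\left({\frac16,\frac16,\frac13,\frac13,\frac12,\frac12\atop\frac23,\frac23,\frac56,\frac56,1}\right),\quad F_0={}_6F_5\!\left({\frac13,\frac13,\frac12,\frac12,\frac23,\frac23\atop\frac56,\frac56,1,\frac76,\frac76}\right),\quad F_+={}_6F_5\!\left({\frac12,\frac12,\frac23,\frac23,\frac56,\frac56\atop1,\frac76,\frac76,\frac43,\frac43}\right).$$

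**Theorem 2.** We have
$$S_6=\frac1{144\pi^3}\int_{-\infty}^\infty P(iy)^2\cosh(2\pi y)\,dy=4\pi^4\Big(\rho F_-+\rho^{-1}F_+-\frac43F_0\Big),\tag{6}$$
$$M(4,4)=\frac1{6144\pi^6}\int_{-\infty}^\infty P(iy)^2\,dy=\frac{\pi}{8\sqrt3}\Big(\rho F_--\rho^{-1}F_+\Big).\tag{7}$$

By (2) and (3), this evaluates $M(a,8-a)$ for $1\le a\le4$, and all five critical values of $L(f,s)$. For example,
$$L(f,2)=\tfrac14\big(\rho F_-+\rho^{-1}F_+\big)-\tfrac13F_0.$$
This supplies a period relation in the weight-6 case left untreated in [LLT]. As a numerical check, the hypergeometric series and the $q$-expansion of $f$ both give $L(f,2)\approx1.03632$ and $L(f,3)\approx1.15778$.

The four-loop formula is a limiting case of Theorem 1.

**Theorem 3.** For $j=0$ and $\alpha=0$, the limit $\beta\to\infty$ of (5) yields
$$\frac{4\pi^4}{3}W=\frac1{24\sqrt3\,\pi^2}\int_{-\infty}^\infty\Gamma(\tfrac14\pm iy)P(iy)\,dy.\tag{8}$$
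The right side is Zhou's Barnes integral for $S_4$, whose evaluation is the right side of (1).

The proofs of (5) and (8) use only classical analysis. The proof of Theorem 2 also uses the first equality of (2) and two facts from [Z1, Z3], stated in §3.1.

## 2. Proof of Theorem 1

The strategy is classical: a contiguous relation followed by Carlson's theorem (compare [Ba, Chapter V]).

If $\operatorname{Re}\alpha,\operatorname{Re}\beta\ge-\delta$ with $0<\delta<\frac14$, then $|A|,|B|\le c_\delta\,(x(1-x))^{-\delta}$. Hence $Q_j$ is holomorphic in the stated domain and bounded for $\operatorname{Re}\alpha,\operatorname{Re}\beta\ge0$. By Stirling's formula, $P(iy)=O(e^{-3\pi|y|})$, and the right side of (5) is holomorphic in the same domain.

### 2.1. A contiguous relation

Put $p=\alpha+\frac12$, $q=\beta+\frac12$ and $r=\frac12-p-q$.

**Lemma 4.** For $\alpha,\beta>0$, both sides of (5) satisfy
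$$\frac{q-r}{p}\,Q(\alpha+1,\beta)+\frac{r-p}{q}\,Q(\alpha,\beta+1)+\frac{p-q}{r}\,Q(\alpha,\beta)=0.\tag{9}$$

*Proof.* We use the polynomial identity
$$\sum_{\rm cyc}x_1^3(x_2-x_3)=(x_1+x_2+x_3)\sum_{\rm cyc}x_1^2(x_2-x_3).\tag{10}$$

*The right side.* Replacing $\alpha$ by $\alpha+1$ multiplies $C^2k(s)$ by
$$\frac{p^2\,[(p-\frac14)^2-s^2]}{r^2\,[(r-\frac14)^2-s^2]}.$$
For $\beta$ the same holds with $q$ in place of $p$. So (9) for $C^2k(s)$ amounts to
$$\sum_{\rm cyc}p(q-r)\big[(p-\tfrac14)^2-s^2\big]=0.$$
This follows from (10), since $p+q+r=\frac12$.

*The left side.* By analytic continuation we may assume $\alpha,\beta>2$. For constants $\lambda,\mu$, let
$$\mathcal I\psi(x)=\lambda\int_0^x\frac{\psi(t)\,dt}{\sqrt{x-t}}+\mu\int_x^1\frac{\psi(t)\,dt}{\sqrt{t-x}}.$$
For $\psi\in C^1(\mathbb R)$ supported in $[0,1]$, differentiating a dilation about a point $z$ gives
$$(x-z)(\mathcal I\psi)'=\mathcal I\big[(t-z)\psi'+\tfrac12\psi\big].$$
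Set
$$\ell_1=\mathcal I[t^p(1-t)^{q-1}],\qquad \ell_2=\mathcal I[t^{p-1}(1-t)^q],\qquad \ell_3=-\mathcal I[t^{p-1}(1-t)^{q-1}].$$
Then $\ell_1+\ell_2+\ell_3=0$. Taking $z=1$ and $z=0$ gives
$$(x-1)\ell_1'=p\ell_3-r\ell_1,\qquad x\ell_2'=q\ell_3-r\ell_2,$$
and therefore $x(1-x)\ell_3'=(\frac x2-q)\ell_3+r\ell_2$. These three equations imply
$$\begin{aligned}\big((x-1)\ell_1^4\big)'&=2\ell_1^3\,[(q-r)\ell_1-p(\ell_2-\ell_3)],\\ \big(-x\ell_2^4\big)'&=2\ell_2^3\,[(r-p)\ell_2-q(\ell_3-\ell_1)],\\ \big(x(1-x)\ell_3^4\big)'&=2\ell_3^3\,[(p-q)\ell_3-r(\ell_1-\ell_2)].\end{aligned}$$
Divide by $2p$, $2q$, $2r$ respectively and add. By (10),
$$\frac{q-r}{p}\ell_1^4+\frac{r-p}{q}\ell_2^4+\frac{p-q}{r}\ell_3^4=\frac{d}{dx}\left[\frac{(x-1)\ell_1^4}{2p}-\frac{x\ell_2^4}{2q}+\frac{x(1-x)\ell_3^4}{2r}\right].$$
Take the coefficient of $\lambda^{2+j}\mu^{2-j}$ and integrate over $[0,1]$. There are no boundary terms, because $A$ and $B$ are continuous on $[0,1]$ with $A(0)=B(1)=0$. This gives (9). ∎

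### 2.2. The line $\beta=\frac12$

Let $h(u)=(2\sinh\frac u2)^{-1/2}$, and define
$$g(a)=\int_0^\infty e^{-au}h(u)\,du=\operatorname{Beta}(a+\tfrac14,\tfrac12)=\frac{\Gamma(\frac14\pm a)}{\sqrt\pi}\sin\big(\tfrac\pi4-\pi a\big),\tag{11}$$
$$E(a,b)=\iint_{u>v>0}e^{-au-bv}h(u)h(v)\,du\,dv.$$

Let $\beta=\frac12$, $\alpha>0$, $\xi=\alpha+\frac14$ and $x=e^{-u}$. Then $A=g(\xi)x^\alpha$ and $g(\xi)^2=\pi C^2$. The substitution $t=xe^v$ gives
$$B=x^\alpha\int_0^ue^{\xi v}h(v)\,dv.$$
One integration by parts in $u$ now yields
$$\frac{Q_j}{C^2}=\frac{\pi\varphi_j(\xi)}{4\xi},\qquad \varphi_1(\xi)=g(\xi)g(3\xi),\qquad \varphi_0(\xi)=2E(3\xi,-\xi).$$
Each $\varphi_j$ is the Laplace transform of a finite positive measure on $[0,\infty)$. Poisson's formula for the right half-plane therefore applies:
$$\frac{Q_j}{C^2}=\frac14\int_{-\infty}^\infty\frac{\operatorname{Re}\varphi_j(iy)}{\xi^2+y^2}\,dy.\tag{12}$$

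**Lemma 5.** For $s\in i\mathbb R$,
$$\operatorname{Re}\varphi_j(s)=\frac{\Gamma(\frac14\pm s)\Gamma(\frac14\pm3s)}{2\pi}\cos^j(2\pi s).$$

*Proof.* For $j=1$, use (11) and
$$2\sin(\tfrac\pi4-\pi s)\sin(\tfrac\pi4-3\pi s)=\cos2\pi s-\sin4\pi s.$$

For $j=0$, let $a,b\in i\mathbb R$. The function $h$ continues holomorphically to each strip $0<\pm\operatorname{Im}u<2\pi$ and decays exponentially at both ends. It satisfies
$$h(u\pm i0)=\mp i\,h(|u|)\quad(u<0),\qquad h(u\pm i\pi)=e^{\mp i\pi/4}(2\cosh\tfrac u2)^{-1/2}\quad(u\in\mathbb R).$$
By Cauchy's theorem, the iterated integral
$$\int e^{-au}h(u)\int_{-\infty}^ue^{-bv}h(v)\,dv\,du$$
has the same value along $\mathbb R\pm i0$ as along $\mathbb R\pm i\pi$. Split the first of these according to the signs of $u$ and $v$. For both choices of sign we get
$$E(a,b)\mp i\,g(a)g(-b)-\big[g(-a)g(-b)-E(-a,-b)\big]=\mp i\,e^{\mp i\pi(a+b)}Z,$$
where $Z=\iint_{u>v}e^{-au-bv}(4\cosh\frac u2\cosh\frac v2)^{-1/2}du\,dv$. Eliminating $Z$ gives
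$$E(a,b)+E(-a,-b)=g(-b)\big[g(-a)-g(a)\tan\pi(a+b)\big].$$
For $(a,b)=(3s,-s)$ the left side is $\operatorname{Re}\varphi_0(s)$. By (11), the right side is
$$\frac{\Gamma(\frac14\pm s)\Gamma(\frac14\pm3s)}{\pi}\cdot\frac{\sin(\frac\pi4-\pi s)\sin(\frac\pi4+\pi s)}{\cos2\pi s}.$$
The last fraction equals $\frac12$. ∎

The triplication formula gives
$$\Gamma(\tfrac14\pm s)\Gamma(\tfrac14\pm3s)=\frac{\Gamma(\frac34\pm s)P(s)}{4\sqrt3\,\pi^2}.$$
For $\beta=\frac12$ we have $k(s)=\Gamma(\frac34\pm s)/(\xi^2-s^2)$. So (12) and Lemma 5 prove (5) for $\beta=\frac12$ and all $\alpha>0$.

### 2.3. Conclusion

For $\alpha,\beta>0$ the middle coefficient in (9) is nonzero. By induction, (5) holds for all $\alpha>0$ and $\beta\in\frac12+\mathbb Z_{\ge0}$.

Fix $\alpha>0$. We have
$$C^2k(s)=\frac{\Gamma(\frac14+\alpha\pm s)}{\Gamma(\alpha)^2}\operatorname{Beta}(\beta+\tfrac12,\alpha)^2\prod_{\pm}\operatorname{Beta}(\beta+\tfrac14\pm s,\alpha+\tfrac12).$$
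For $c>0$ and $\operatorname{Re}z>0$, the bound $|\operatorname{Beta}(z,c)|\le\operatorname{Beta}(\operatorname{Re}z,c)$ holds, and its right side decreases in $\operatorname{Re}z$. Hence the right side of (5) is bounded for $\operatorname{Re}\beta\ge0$.

The difference of the two sides of (5) is thus bounded and holomorphic in that half-plane, and vanishes on $\frac12+\mathbb Z_{\ge0}$. By Carlson's theorem it vanishes identically. Analytic continuation in $\alpha$ and $\beta$ completes the proof. ∎

## 3. Proof of Theorem 2

In this section $(\alpha,\beta)=(0,\frac16)$.

### 3.1. From Bessel moments to $Q_0$ and $Q_1$

For $u<0$ define the Hankel transforms
$$\Phi_0(u)=\int_0^\infty J_0(\sqrt{-u}\,t)\,I_0(t)K_0(t)^3\,t\,dt,\qquad \Phi_1(u)=\int_0^\infty J_0(\sqrt{-u}\,t)\,I_0(t)^2K_0(t)^2\,t\,dt.$$
We use two known facts.

**(a)** [Z3, Proposition 3.1 with its proof, and Corollary 3.2.] Both functions solve
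$$u^2(u-4)(u-16)\Phi'''+6u(u^2-15u+32)\Phi''+(7u^2-68u+64)\Phi'+(u-4)\Phi=0.$$
Explicitly, for $z\in i\mathbb R_{>0}$,
$$u=-64\left[\frac{\eta(2z)\eta(6z)}{\eta(z)\eta(3z)}\right]^6,\qquad \Phi_0=\frac{\pi^2}{16}\,\frac{[\eta(z)\eta(3z)]^4}{[\eta(2z)\eta(6z)]^2},\qquad \Phi_1=\frac{4z}{\pi i}\,\Phi_0.$$
In particular, as $u\to0^-$,
$$\Phi_0=\frac{\pi^2}{16}+o(1),\qquad \Phi_1=\frac18\log\frac{64}{|u|}+o(1).\tag{13}$$

**(b)** [Z1, §3.2.] Put $v=1/(4-u)$ and $w=-108u/(4-u)^3$. The substitution $\Phi=v\,G(w)$ turns the equation in (a) into the hypergeometric equation of ${}_3F_2(\frac13,\frac12,\frac23;1,1;w)$.

**Proposition 6.**
$$M(4,4)=\frac{2\sqrt3\,Q_1+3Q_0}{72\pi^2},\qquad M(3,5)=\frac{4Q_1+3\sqrt3\,Q_0}{144\pi}.$$

*Proof.* By (4),
$$A=\pi\,{}_2F_1(\tfrac13,\tfrac12;1;x),\qquad B=\operatorname{Beta}(\tfrac23,\tfrac12)(1-x)^{1/6}\,{}_2F_1(\tfrac23,\tfrac12;\tfrac76;1-x).$$
These are independent solutions of the same hypergeometric equation. Gauss's connection formula shows that $A+\sqrt3B$ is holomorphic at $x=1$, because
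$$\frac{\Gamma(-\frac16)\Gamma(\frac76)}{\Gamma(\frac13)\Gamma(\frac23)}=-\sqrt3.$$
The logarithmic connection formula gives, as $x\to0$ with $|\arg x|<\pi$,
$$A=\pi+O(x),\qquad B=\log\frac{12\sqrt3}{x}-\frac{\pi}{2\sqrt3}+O(x\log x).\tag{14}$$

*Step 1: identifying the Hankel transforms.* Parametrize $u\in(-\infty,0)$ by
$$v=\frac{1+2\cos\theta}{12},\qquad 0<\theta<\frac{2\pi}{3},$$
and put $x=1-e^{3i\theta}$. Then
$$w=108v^2(1-4v)=\frac{1-\cos3\theta}{2}=\frac{x^2}{4(x-1)}.$$
The point $x$ traces a loop $\gamma$ that starts at $0$ and goes once counterclockwise around $1$. We continue $A$ and $B$ along $\gamma$ from their principal branches.

Clausen's formula and a standard quadratic transformation give
$${}_3F_2(\tfrac13,\tfrac12,\tfrac23;1,1;w)={}_2F_1(\tfrac16,\tfrac13;1;w)^2=(1-x)^{1/3}\,{}_2F_1(\tfrac13,\tfrac12;1;x)^2.$$
Both identities hold at the level of the differential equations. By (a) and (b), each $\Phi_i$ is therefore $ve^{i\theta}$ times a quadratic form in $A,B$ with constant coefficients. By (14), such a form is determined by its behaviour up to $o(1)$ as $\theta\to0$.

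In that limit $v\to\frac14$, $\arg x\to-\frac\pi2$ and $|u|\sim4|x|^2/27$. Comparing (13) with (14), we obtain
$$\Phi_0=\frac{ve^{i\theta}}{4}A^2,\qquad \Phi_1=\frac{ve^{i\theta}}{\pi}A(B+\kappa A),\qquad \kappa=\frac1{2\sqrt3}-\frac i2=\frac{e^{-i\pi/3}}{\sqrt3}.$$

*Step 2: Parseval's identity.* As in [Z2], the Parseval identity for Hankel transforms gives
$$M(4,4)=\frac12\int_{-\infty}^0\Phi_1^2\,du,\qquad M(3,5)=\frac12\int_{-\infty}^0\Phi_0\Phi_1\,du.$$
Write either integrand as $v^2e^{2i\theta}R$, where $R$ is a quartic form in $A,B$. Then $e^{2i\theta}R$ is real. Since $v^2du=dv=-\frac16\sin\theta\,d\theta$ and $dx=-3ie^{3i\theta}d\theta$, the moment equals
$$\frac1{12}\int_0^{2\pi/3}e^{2i\theta}R\,\sin\theta\,d\theta=\frac1{36}\operatorname{Re}\int_\gamma R\,dx=\frac1{36}\operatorname{Re}\int_0^1(R-R^*)\,dx.\tag{15}$$
Here $*$ denotes continuation once counterclockwise around $x=1$. The loop may be collapsed onto $[0,1]$ because $R$ is bounded near $1$ and grows at most like a power of $\log x$ near $0$.

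*Step 3: monodromy.* We have $B^*=e^{i\pi/3}B$, and $A+\sqrt3B$ is unchanged. Hence
$$A^*=A+3\kappa B,\qquad (B+\kappa A)^*=\kappa A.$$

For $M(4,4)$ we have $\pi^2R=A^2(B+\kappa A)^2$, so
$$\pi^2(R-R^*)=(2\kappa-6\kappa^3)A^3B+(1-9\kappa^4)A^2B^2.$$
The real parts of the coefficients are $\sqrt3$ and $\frac32$.

For $M(3,5)$ we have $4\pi R=A^3(B+\kappa A)$, so
$$4\pi(R-R^*)=(1-9\kappa^2)A^3B-27\kappa^3A^2B^2-27\kappa^4AB^3.$$
The real parts of the coefficients are $\frac52$, $3\sqrt3$ and $\frac32$.

Substitute into (15) and use $\int_0^1AB^3dx=Q_1$. ∎

### 3.2. Barnes integrals and series

Put
$$m_j=\int_{-\infty}^\infty P(iy)^2\cosh^j(2\pi y)\,dy\qquad(j=0,1,2).$$
At $(\alpha,\beta)=(0,\frac16)$ we have $C^2=\pi$. The reflection formula gives
$$k(s)=\frac{\Gamma(\frac14\pm s)\Gamma(\frac5{12}\pm s)}{\Gamma(\frac{11}{12}\pm s)}=\frac{P(s)}{2\pi^2}\Big(\cos2\pi s-\frac{\sqrt3}{2}\Big).$$
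So Theorem 1 reads
$$Q_j=\frac{m_{j+1}-\frac{\sqrt3}2m_j}{64\sqrt3\,\pi^4},$$
and Proposition 6 becomes
$$M(4,4)=\frac{m_2-\frac34m_0}{2304\pi^6},\qquad M(3,5)=\frac{\sqrt3\,m_1+4m_2-\frac92m_0}{9216\sqrt3\,\pi^5}.\tag{16}$$

Let $a$ range over $\{\frac1{12},\frac14,\frac5{12}\}$, and define
$$\sigma(s)=\prod_a\sin\pi(a-s),\qquad H(s)=\prod_a\frac{\Gamma(a+s)}{\Gamma(1-a+s)}=\frac{P(s)\sigma(s)}{\pi^3},\qquad T_a=\sum_{n\ge0}H(n+a)^2.$$
The function $H^2$ is holomorphic and $O(|s|^{-3})$ in $\operatorname{Re}s\ge0$. Closing the contour to the right gives
$$\int_{-\infty}^\infty H(iy)^2\,dy=0,\qquad T_a=\frac12\int_{-\infty}^\infty H(iy)^2\cot\pi(a-iy)\,dy.\tag{17}$$

Put $\phi=\frac\pi4-\pi s$, $\tau=\sin2\pi s$ and $c=\cos2\pi s$. Then
$$\sigma=\sin\phi\,(\sin^2\phi-\tfrac14),\qquad \sin^2\phi=\frac{1-\tau}2,\qquad \sin2\phi=c.$$
It follows that
$$\begin{aligned}\sigma^2&=\tfrac1{32}(1-\tau)(1-2\tau)^2,\\ \sigma^2\big[\cot(\phi-\tfrac\pi6)-\cot(\phi+\tfrac\pi6)\big]&=\tfrac{\sqrt3}{16}(1-\tau)(1-2\tau),\\ \sigma^2\big[\cot(\phi-\tfrac\pi6)+\cot(\phi+\tfrac\pi6)-2\cot\phi\big]&=\tfrac1{16}\,c\,(1-2\tau).\end{aligned}$$
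The even parts in $s$ of the right sides are
$$\frac{9-8c^2}{32},\qquad \frac{\sqrt3\,(3-2c^2)}{16},\qquad \frac c{16}.$$
Since $P$ is even, (17) gives in turn
$$8m_2=9m_0,\qquad T_{1/12}-T_{5/12}=\frac{3\sqrt3\,m_0}{128\pi^6},\qquad T_{1/12}+T_{5/12}-2T_{1/4}=\frac{m_1}{32\pi^6}.\tag{18}$$

With $8m_2=9m_0$, the formulas (16) become
$$M(4,4)=\frac{m_0}{6144\pi^6},\qquad M(3,5)=\frac{m_1}{9216\pi^5}.$$
By (2), $S_6=64\pi^2M(3,5)$. This proves the integral formulas in (6) and (7).

Finally, the reflection and duplication formulas give
$$H(\tfrac1{12})^2=18\pi\rho,\qquad H(\tfrac14)^2=12\pi,\qquad H(\tfrac5{12})^2=18\pi\rho^{-1}.$$
Therefore $T_{1/12}=18\pi\rho F_-$, $T_{1/4}=12\pi F_0$ and $T_{5/12}=18\pi\rho^{-1}F_+$. Substituting in (18) gives the series formulas in (6) and (7). ∎

## 4. Proof of Theorem 3

Let $\alpha=0$ and $\beta\to+\infty$. For $\beta\ge1$ and $0<t<\beta$ we have $(1-t/\beta)^{\beta-1/2}\le e^{-t/2}$. Hence
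$$A(x/\beta)\to\bar A(x)=\int_0^x\frac{e^{-t}\,dt}{\sqrt{t(x-t)}}=\pi e^{-x/2}I_0(x/2),$$
$$B(x/\beta)\to\bar B(x)=\int_x^\infty\frac{e^{-t}\,dt}{\sqrt{t(t-x)}}=e^{-x/2}K_0(x/2),$$
with majorants $\bar A(x/2)$ and $\bar B(x/2)$.

On the right side of (5), $C^2=\pi$ and $\beta k(iy)\to\Gamma(\frac14\pm iy)$. The beta-function bound of §2.3 shows that $\beta k(iy)$ is uniformly bounded. Multiplying (5) by $\beta$ and using dominated convergence, we get
$$\int_0^\infty\bar A^2\bar B^2\,dx=\frac1{32\sqrt3\,\pi^2}\int_{-\infty}^\infty\Gamma(\tfrac14\pm iy)P(iy)\,dy.$$
Since $\int_0^\infty\bar A^4dx=2\pi^4W$, formula (8) follows from the next lemma. Its proof uses the triality of the root system $D_4$.

**Lemma 7.** $\displaystyle\int_0^\infty\bar A^4\,dx=2\int_0^\infty\bar A^2\bar B^2\,dx$.

*Proof.* Expand each integrand as a fourfold integral and order the variables $t_1>t_2>t_3>t_4$. With $D(x)=\prod_i(x-t_i)$, this gives
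$$\int_0^\infty\bar A^4dx=24\int U\,d\nu,\qquad \int_0^\infty\bar A^2\bar B^2dx=4\int\Omega\,d\nu,$$
$$U=\int_{t_1}^\infty\frac{dx}{\sqrt D},\qquad \Omega=\int_{t_3}^{t_2}\frac{dx}{\sqrt D}.$$
In the variables $t_i=y_i^2$, the measure $\nu$ is a constant multiple of $e^{-|y|^2}dy$ on the chamber $y_1>y_2>y_3>|y_4|$. It suffices to show that $3\int U\,d\nu=\int\Omega\,d\nu$.

The chamber is given by $a,b,c,d>0$, where
$$a=y_1-y_2,\qquad b=y_3-y_4,\qquad c=y_3+y_4,\qquad d=y_2-y_3.$$
Permutations of $a,b,c$ preserve the Gram matrix of these four linear forms. They are therefore isometries, and they preserve $\nu$.

Write $t_{ij}=t_i-t_j$, $m=a+b+c+d$ and $n=m+d$. The substitution $X=t_{12}t_{13}(x-t_4)/(x-t_1)$ carries $dx/\sqrt D$ to $\pm dX/Y$ on the elliptic curve
$$Y^2=X(X+t_{12}t_{34})(X+t_{13}t_{24}).$$
Here
$$t_{12}t_{34}=n\,abc,\qquad t_{13}t_{24}=m(a+d)(b+d)(c+d),$$
so the curve is symmetric in $a,b,c$. So is its real half-period $\Omega=\int_0^\infty dX/Y$.

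Moreover $U=\int_{X_a}^\infty dX/Y$, where the point $(X_a,Y_a)$ is given by
$$X_a=t_{12}t_{13}=mn\,a(a+d),$$
$$\frac{Y_a}{X_a}=t_{14}=(m-b)(m-c)=md+ab+bc+ca+\frac{X_a}{mn}.$$
Permuting $a,b,c$ produces three such points, with integrals $U_a=U$, $U_b$ and $U_c$.

Suppose $a,b,c$ are distinct, which holds almost everywhere. The function
$$Y-X\Big(md+ab+bc+ca+\frac X{mn}\Big)$$
has a single pole, of order 4, at infinity. It vanishes at these three distinct points and at $(0,0)$. By Abel's theorem,
$$U_a+U_b+U_c+\Omega\in2\Omega\,\mathbb Z.$$
Each of $U_a,U_b,U_c$ lies in $(0,\Omega)$, so their sum is $\Omega$. Integrating against $\nu$ finishes the proof. ∎

It remains to identify the right side of (8). In [Z1, §2.2], both $S_4$ and the right side of (1) are shown to equal
$$\frac{\pi}{6\sqrt3}\cdot\frac1{2\pi i}\int_{\frac14-i\infty}^{\frac14+i\infty}\frac{\Gamma(\frac13-s)\Gamma(\frac12-s)^2\Gamma(\frac23-s)\Gamma(s-\frac16)\Gamma(s+\frac16)}{\Gamma(1-s)^2}\,ds.$$
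After the shift $s\mapsto s+\frac14$, the reflection formula turns the integrand into
$$\frac{\Gamma(\frac14\pm s)P(s)\,(1+\sin2\pi s)}{2\pi^2}.$$
The odd part integrates to zero, and what remains is the right side of (8). ∎
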